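\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\Po}{\mathrm{Pois}}
\newcommand{\Ex}{\mathrm{Exp}}
\newcommand{\Bal}{\textnormal{\textsc{Balance}}}

\title{A Short Proof of the Optimal Ratio\\ for Online Stochastic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the optimal competitive ratio of
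unweighted online matching with Poisson arrivals of known rates is
$1-e/e^e\approx0.8206$. This is a recent theorem of D\"utting, Feldman, and
Molina, whose upper bound is due to Chierichetti, Giacchini, Panconesi, and
Vattani. We prove both bounds.

The central step of the original proof is a Poisson--exponential duality for
the offline optimum, obtained through Euler characteristics. We derive it by
an elementary induction on the number of vertices. One potential function then
gives the online guarantee for a version of the \Bal{} algorithm, without a
scheduling model or posterior allocations. The duality also reduces the hard
part of the upper bound to a variance estimate.

As a by-product, the ratio $1-e/e^e-\varepsilon$ is achieved in expected time
polynomial in the input size and $1/\varepsilon$.
\end{abstract}

\section{Introduction}

In online bipartite matching, one side of a graph is given at the outset and
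the other side is revealed one vertex at a time. An algorithm may pair each new
vertex with a free neighbor, cannot revise its choices, and seeks a large
matching. Against an adversary, the best possible competitive ratio is $1-1/e$,
as shown by Karp, Vazirani, and Vazirani~\cite{KVV}.

Feldman, Mehta, Mirrokni, and Muthukrishnan~\cite{FMMM} showed that one can do
better when the arrivals are drawn from a known distribution. Later
work~\cite{MOS,JL,HS,HSY} raised the guarantee to $0.716$, and Chierichetti,
Giacchini, Panconesi, and Vattani~\cite{CGPV} proved that no algorithm exceeds
$1-e/e^e$. D\"utting, Feldman, and Molina~\cite{DFM} recently closed the gap by
showing that this upper bound can be achieved. \medskip

This paper gives a simpler proof of their theorem. Arrivals with neighborhood
$S$ occur during $[0,1]$ at a known Poisson rate $\lambda_S$, independently for
different $S$. We write $\ALG$ for the expected number of matches made by an
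online policy and $\OPT$ for the expected size of a maximum matching. Set
\begin{equation*}
\CR\coloneqq\inf_{\lambda}\,\sup_{\ALG}\frac{\ALG}{\OPT},
\end{equation*}
with the infimum over finite instances having $\OPT>0$ and the supremum over
online policies, which may depend on $\lambda$.

\begin{theorem}[D\"utting, Feldman, and Molina~\cite{DFM}]\label{thm:main}
Unweighted online matching with Poisson arrivals of known rates has optimal
competitive ratio
\begin{equation*}
\CR=1-\frac{e}{e^e}.
\end{equation*}
\end{theorem}

We assume no result of \cite{DFM} or \cite{CGPV}. Beyond elementary calculus
and probability, the proof uses only the deficiency form of Hall's theorem and
the compensation formula for a Poisson process. Both are stated in
Section~\ref{sec:model}.

\subsection{Our Techniques}

The proof in \cite{DFM} translates matching policies into policies for a
scheduling problem with exponential job sizes, shows that the two problems have
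equal offline values, and analyzes a posterior scheduling policy. It then
imports the upper bound from the i.i.d.\ model. We keep the equality of offline
values, give it a new proof, and derive both bounds from it within the matching
model.

\paragraph{The duality by induction.}
For a set $A$ of offline vertices, let $N(A)$ count the arrivals adjacent to
$A$, and let $\Lambda(A)$ be its mean. A maximum matching misses
$\max_A\{|A|-N(A)\}$ offline vertices. Give each offline vertex an independent
unit exponential $Z_i$, and let $Z(A)=\sum_{i\in A}Z_i$. The duality discovered
in \cite{DFM} can be stated as follows.

\medskip
\noindent\textbf{Theorem (Duality, informal)} [see Theorem~\ref{thm:duality}]
The random variables $\max_A\{|A|-N(A)\}$ and $\max_A\{Z(A)-\Lambda(A)\}$ have
equal means.
\medskip

The original argument expands the tail of each maximum as an alternating sum
over chains of sets, using the contractibility of an order complex, and
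compares the two sums chain by chain. We look instead at the smallest
maximizing set $D$. In both models, the derivative of the mean in $\lambda_S$
is minus the probability that $D$ meets $S$. In both models, $\Pp(D=A)$ factors
over two smaller instances unless $A$ is empty or everything. By induction, the
difference of the two means therefore has the same derivative in every
$\lambda_S$. So we may move all the rate onto one singleton neighborhood, where
the difference is zero.

\paragraph{A guarantee for \Bal.}
Call the time integral of the rate at which a vertex is being matched its
\emph{load}. Our policy sends each arrival to a free neighbor of least load,
with loads rounded down to multiples of $\varepsilon$.

\medskip
\noindent\textbf{Theorem (Balancing, informal)}
[see Proposition~\ref{prop:balance}]
This policy is $(1-e/e^e)/(1+2\varepsilon)$-competitive.
\medskip

The analysis uses a potential with two terms, both adapted from
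\cite[Section~4]{DFM}. The first comes from their one-job comparison value, and
the second is a variant of their conditional expected unallocated demand. Our
observation is that the policy need not imitate an offline allocation. Choosing
the least loaded neighbor already offsets the growth of this potential, up to
the rounding error. Thus we need no flow decomposition, no correspondence
between policies in two models, and no posterior distribution.

\paragraph{Tightness.}
We use the instance of \cite{CGPV}. The difficult part of its analysis is to
show that it has an almost perfect matching, which is done there by running the
Karp--Sipser algorithm on a coupled configuration model. After applying the
duality, it suffices to bound the variance of a binomial random variable.

\subsection{Additional Results}

The policy of \cite{DFM} does not run in polynomial time. \Bal{} computes no
offline optimum, and it runs in expected time polynomial in the input size and
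$1/\varepsilon$ (Remark~\ref{rem:time}). Our upper bound is also explicit: on
the hard instance with $m$ offline vertices, $\OPT\geq m-2\sqrt m$, while every
policy has $\ALG\leq(1-e/e^e)m$.

\subsection{Further Related Work}

The paper \cite{DFM} contains other results that we do not reprove. They
include a coordinatewise guarantee for general convex scheduling constraints,
an edge-weighted duality, a transfer to a fixed number of i.i.d.\ arrivals, and
a separation between known and unknown arrival laws.

\paragraph{Balancing algorithms.}
\Bal{} was introduced by Kalyanasundaram and Pruhs~\cite{KP} for online
$b$-matching. Mehta and Panigrahi~\cite{MP} adapted it to adversarial arrivals
with stochastic rewards, where the load of a vertex is its accumulated success
probability; see also Huang and Zhang~\cite{HZ}. Our policy is that rule, with
arrival rates in place of success probabilities.

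\paragraph{Deficient sets.}
The smallest set of maximum deficiency is a classical object, going back to
Ore~\cite{Ore} and to Dulmage and Mendelsohn~\cite{DM}. Splitting an instance
at this set is the usual restriction and contraction of a submodular function.

\paragraph{Computational aspects.}
Teng and Yang~\cite{TY} show that approximating the value of the best online
policy is APX-hard under known i.i.d.\ arrivals. Our efficient guarantee
concerns a different quantity, the worst-case ratio to the offline optimum.

\section{From Poisson Matching to Deficiencies}\label{sec:model}

We fix notation, recall two standard facts, and define the two set functions
that the duality compares.

\subsection{Arrivals and Online Policies}

An instance consists of a set $V$ of $m\geq1$ offline vertices and a rate
$\lambda_S\geq0$ for every \emph{type}, that is, every nonempty $S\subseteq V$.
Arrivals without neighbors play no role and are ignored. Arrivals of type $S$
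have neighborhood $S$ and form a Poisson process of rate $\lambda_S$ on
$[0,1]$, independently of the other types. Let $N_S$ be their number. For
$A\subseteq V$ and $x\in\R^V$, put
\begin{equation*}
N(A)\coloneqq\sum_{S:\,S\cap A\neq\varnothing}N_S,\qquad
\Lambda(A)\coloneqq\sum_{S:\,S\cap A\neq\varnothing}\lambda_S,\qquad
x(A)\coloneqq\sum_{i\in A}x_i.
\end{equation*}

An online policy matches each arrival to a free neighbor or discards it, using
the rates, the history so far, and independent randomness. We write $U_t$ for
the set of free offline vertices at time $t$, so that $\ALG=m-\E|U_1|$, and we
abbreviate $U\setminus\{i\}$ to $U-i$.

The \emph{compensation formula} \cite[Chapter~II]{Bremaud} states that if $H$
is a bounded predictable process, so that $H(t)$ is determined by the history
strictly before $t$, then
\begin{equation}\label{eq:compensation}
\E\sum_{\tau}H(\tau)=\lambda_S\,\E\int_0^1H(t)\,dt,
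\end{equation}
where $\tau$ runs over the arrival times of type $S$.

\subsection{Two Deficiency Functions}

Let $(Z_i)_{i\in V}$ be independent exponential variables of mean one.
Following \cite{DFM}, define the deficiency of $A\subseteq V$ in the
\emph{Poisson model} and in the \emph{exponential model} by
\begin{equation*}
\delta^{\Po}(A)\coloneqq|A|-N(A),\qquad
\delta^{\Ex}(A)\coloneqq Z(A)-\Lambda(A).
\end{equation*}
We omit the superscript in statements that apply to both models. Let
$d(\lambda)\coloneqq\E\max_{A\subseteq V}\delta(A)$. The \emph{deficiency form
of Hall's theorem}~\cite{Ore} states that a maximum matching leaves exactly
$\max_A\delta^{\Po}(A)$ offline vertices uncovered. Hence
\begin{equation}\label{eq:hall}
\OPT=m-d^{\Po}(\lambda).
\end{equation}

Each function $A\mapsto\ind\{S\cap A\neq\varnothing\}$ is submodular, so in
both models
\begin{equation}\label{eq:super}
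\delta(A)+\delta(B)\leq\delta(A\cap B)+\delta(A\cup B).
\end{equation}
In particular, the intersection of two maximizers of $\delta$ is a maximizer.
We denote by $D$ the smallest maximizer, which is contained in all the others.

\section{Poisson--Exponential Duality by Induction}\label{sec:duality}

The equality of means below is equivalent to \cite[Theorem~3.1]{DFM}. We add
the statement about $D$ because it carries the induction.

\begin{theorem}\label{thm:duality}
In every instance, $d^{\Po}(\lambda)=d^{\Ex}(\lambda)$, and the random sets
$D^{\Po}$ and $D^{\Ex}$ have the same law.
\end{theorem}

We prove two properties that the models share, and then show that these
properties force the models to agree.

\subsection{Differentiating in the Rates}

\begin{lemma}\label{lem:derivative}
In both models, $d$ is differentiable, and for every type $S$,
\begin{equation*}
\frac{\partial d}{\partial\lambda_S}=-\Pp(D\cap S\neq\varnothing).
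\end{equation*}
\end{lemma}

\begin{proof}
In the Poisson model, let $f(\mathbf n)\in[0,m]$ be the maximum deficiency when
the vector $\mathbf N=(N_S)_S$ equals $\mathbf n$. The series
$d(\lambda)=\sum_{\mathbf n}f(\mathbf n)\prod_S
e^{-\lambda_S}\lambda_S^{n_S}/n_S!$ may be differentiated term by term, giving
$\partial d/\partial\lambda_S=\E[f(\mathbf N+\mathbf e_S)-f(\mathbf N)]$. An
extra arrival of type $S$ subtracts one from the deficiency of the sets that
meet $S$ and does not affect the other sets. If $D$ misses $S$, the maximum is
unchanged. If $D$ meets $S$, then so does every maximizer, and the maximum
falls by exactly one because deficiencies are integers.

In the exponential model, $\max_A\delta(A)$ is a maximum of finitely many
affine functions of $\lambda$, and it is $1$-Lipschitz in each coordinate. At a
fixed $\lambda$, the values $\delta(A)$ are almost surely distinct. The maximum
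then agrees near $\lambda$ with the affine function indexed by $D$, in which
$\lambda_S$ has coefficient $-\ind\{D\cap S\neq\varnothing\}$. Dominated
convergence gives the claim.
\end{proof}

\subsection{Splitting an Instance}

A set $\varnothing\neq A\subsetneq V$ splits the instance into two smaller
ones. The \emph{inner instance} has vertex set $A$. It keeps the types $S$ that
meet $A$, replaces each by $S\cap A$, and adds the rates of types that become
equal. The \emph{outer instance} has vertex set $V\setminus A$ and keeps the
types that miss $A$. Let $D_{\mathrm{in}}$ and $D_{\mathrm{out}}$ be the
smallest maximizers in these instances.

\begin{lemma}\label{lem:split}
In both models,
$\Pp(D=A)=\Pp(D_{\mathrm{in}}=A)\,\Pp(D_{\mathrm{out}}=\varnothing)$.
\end{lemma}

\begin{proof}
The inner deficiency of $B\subseteq A$ is $\delta(B)$, and the outer deficiency
of $C\subseteq V\setminus A$ is $\delta(A\cup C)-\delta(A)$. These two set
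functions are independent, since they involve disjoint collections of the
variables $N_S$, or of the variables $Z_i$. Moreover,
\begin{align*}
D_{\mathrm{in}}=A&\iff\delta(B)<\delta(A)\text{ for all }B\subsetneq A,\\
D_{\mathrm{out}}=\varnothing&\iff\delta(B)\leq\delta(A)\text{ for all }B\supseteq A.
\end{align*}
Both conditions hold if $D=A$. Conversely, if both hold, then \eqref{eq:super}
gives, for every $B\subseteq V$,
\begin{equation*}
\delta(B)\leq\delta(A\cap B)+\delta(A\cup B)-\delta(A)\leq\delta(A).
\end{equation*}
So $A$ is a maximizer and none of its proper subsets is, which means that
$D=A$.
\end{proof}

\subsection{From Smaller Instances to the Duality}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We use induction on $m$. Lemma~\ref{lem:split} and the induction hypothesis
show that, for all rates $\lambda$,
\begin{equation}\label{eq:middle}
\Pp(D^{\Po}=A)=\Pp(D^{\Ex}=A)
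\qquad\text{whenever }\varnothing\neq A\subsetneq V.
\end{equation}
For $m=1$ there is no such $A$, so no hypothesis is needed. Every type $S$
meets $V$ and misses $\varnothing$. Lemma~\ref{lem:derivative} and
\eqref{eq:middle} therefore give
\begin{equation}\label{eq:same}
\frac{\partial}{\partial\lambda_S}\bigl(d^{\Po}-d^{\Ex}\bigr)
=\Pp(D^{\Ex}=V)-\Pp(D^{\Po}=V).
\end{equation}
The right-hand side does not depend on $S$. Hence moving rate from one type to
another does not change $d^{\Po}-d^{\Ex}$. Move the entire rate
$c=\sum_S\lambda_S$ to one singleton type $\{v\}$. In the resulting instance,
\begin{equation*}
d^{\Po}=m-1+\Pp(N_{\{v\}}=0)=m-1+e^{-c}=m-1+\E(Z_v-c)^+=d^{\Ex}.
\end{equation*}
Thus $d^{\Po}=d^{\Ex}$ for all rates. Both sides of \eqref{eq:same} now vanish,
so \eqref{eq:middle} extends to $A=V$. It extends to $A=\varnothing$ because
probabilities sum to one.
\end{proof}

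\section{From Offline Deficiencies to Online Balancing}\label{sec:online}

We now prove the lower bound in Theorem~\ref{thm:main}. We define the policy,
introduce a potential, and bound the expected change of the potential along a
run.

\subsection{The \Bal{} Policy}

Fix $\varepsilon>0$. The policy maintains a load $x_i(t)$ for each offline
vertex, starting at zero. It orders the vertices by increasing
$\lfloor x_i(t)/\varepsilon\rfloor$, breaking ties in a fixed way, and matches
each arrival to its first free neighbor, if there is one. The load of $i$ grows
at rate
\begin{equation*}
s_i(t)\coloneqq\sum_{S:\ i\text{ is first in }S\cap U_t}\lambda_S,
\end{equation*}
the total rate of the types that would currently be matched to $i$.

These rates change only when a match is made or a load reaches a new multiple
of $\varepsilon$. The total load never exceeds $\Lambda(V)$, so there are
finitely many changes, and the loads are well-defined piecewise linear
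functions. This is the purpose of the rounding. By \eqref{eq:compensation},
\begin{equation}\label{eq:alg}
\ALG=\E\int_0^1\sum_{i\in V}s_i(t)\,dt.
\end{equation}

\subsection{A Potential Function}

For $U\subseteq V$ and $x\in\R_+^V$, consider the exponential deficiency
restricted to $U$ and shifted by the loads:
\begin{equation*}
M(U,x)\coloneqq\E\max_{A\subseteq U}\bigl\{x(A)+Z(A)-\Lambda(A)\bigr\}.
\end{equation*}
The expectation is over $Z$ alone, so $M$ is a deterministic function. It is
differentiable in $x$ by the argument in Lemma~\ref{lem:derivative}, and being
convex it is continuously differentiable. We write $\partial_i$ for
$\partial/\partial x_i$.

\begin{lemma}\label{lem:M}
For every $A\subseteq U$ and $i\in U$,
\begin{align}
\sum_{j\in A}(1+x_j)-M(U,x)&\leq\Lambda(A),\label{eq:M1}\\
\partial_iM(U,x)+M(U-i,x)-M(U,x)&\leq0.\label{eq:M2}
\end{align}
\end{lemma}

\begin{proof}
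For \eqref{eq:M1}, bound the maximum from below by the term indexed by $A$ and
use $\E Z_j=1$. For \eqref{eq:M2}, let $g(z)$ be the expectation defining
$M(U,x)$ when $x_i+Z_i$ is replaced by the number $z$. Then $g$ is Lipschitz
and
\begin{equation*}
M(U,x)=\int_{x_i}^\infty g(z)\,e^{x_i-z}\,dz,
\qquad\text{so}\qquad
\partial_iM(U,x)=M(U,x)-g(x_i).
\end{equation*}
Restricting the maximum to sets that avoid $i$ shows that
$g(x_i)\geq M(U-i,x)$.
\end{proof}

For $t\in[0,1]$, put $k=k(t)\coloneqq e^{1-t}-1\geq0$, and define
\begin{equation*}
\Phi(t,U,x)\coloneqq\sum_{i\in U}e^{-k(1+x_i)}+(1-e^{-k})\,M(U,x),
\qquad
w_t(y)\coloneqq(1+k)\,e^{-k(1+y)}.
\end{equation*}
The term $e^{-k(1+x_i)}$ is the probability that $i$ would stay free if its
load obeyed $x_i'=1+x_i$ from time $t$ on. It equals $1-q(t,x_i)$ in the
notation of \cite[Proposition~4.2]{DFM}. By \eqref{eq:M1}, $M$ bounds the
amount by which the arrivals adjacent to any set of free vertices fall short of
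these target rates. The weight $w_t$ is positive and nonincreasing on
$[0,\infty)$. It is also $2$-Lipschitz there, since $k(1+k)e^{-k}\leq2$.

\begin{lemma}\label{lem:potential}
With the convention that an empty maximum is zero,
\begin{align}
\partial_t\Phi(t,U,x)&\leq\sum_S\lambda_S\max_{j\in S\cap U}w_t(x_j),
\label{eq:time}\\
\partial_i\Phi(t,U,x)+\Phi(t,U-i,x)-\Phi(t,U,x)&\leq-w_t(x_i)
\qquad\text{for every }i\in U.\label{eq:match}
\end{align}
\end{lemma}

\begin{proof}
Let $A_\theta\coloneqq\{j\in U:w_t(x_j)>\theta\}$. Using $k'=-(1+k)$, then
$0<w_t(x_j)\leq w_t(0)$, and then \eqref{eq:M1}, we obtain
\begin{align*}
\partial_t\Phi
&=\sum_{j\in U}(1+x_j)\,w_t(x_j)-w_t(0)\,M(U,x)\\
&=\int_0^{w_t(0)}\Bigl(\sum_{j\in A_\theta}(1+x_j)-M(U,x)\Bigr)d\theta
\;\leq\;\int_0^{w_t(0)}\Lambda(A_\theta)\,d\theta.
\end{align*}
A type $S$ meets $A_\theta$ exactly when $\theta<\max_{j\in S\cap U}w_t(x_j)$,
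so the last integral is the right-hand side of \eqref{eq:time}.

In \eqref{eq:match}, the first term of $\Phi$ contributes
$-ke^{-k(1+x_i)}-e^{-k(1+x_i)}=-w_t(x_i)$. The contribution of the second term
is nonpositive by \eqref{eq:M2}.
\end{proof}

\subsection{The Competitive Guarantee}

\begin{proposition}\label{prop:balance}
On every instance, \Bal{} satisfies
$(1+2\varepsilon)\,\ALG\geq(1-e^{1-e})\,\OPT$.
\end{proposition}

\begin{proof}
Write $\Phi_t\coloneqq\Phi(t,U_t,x(t))$. Theorem~\ref{thm:duality} and
\eqref{eq:hall} give $M(V,0)=m-\OPT$. Since $k(0)=e-1$ and $k(1)=0$,
\begin{equation*}
\Phi_0=m-(1-e^{1-e})\,\OPT,\qquad\E\Phi_1=\E|U_1|=m-\ALG.
\end{equation*}
It therefore suffices to prove $\E\Phi_1-\Phi_0\leq2\varepsilon\,\ALG$.

Apply the chain rule between matches and \eqref{eq:compensation} to the jumps
at matches. All terms are bounded because the loads are. This yields
\begin{equation}\label{eq:drift}
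\E\Phi_1-\Phi_0=\E\int_0^1\Bigl[\partial_t\Phi+\sum_{i\in U_t}s_i
\bigl(\partial_i\Phi+\Phi(t,U_t-i,x)-\Phi(t,U_t,x)\bigr)\Bigr]dt,
\end{equation}
where $s=s(t)$, $x=x(t)$, and the derivatives are evaluated at $(t,U_t,x)$.

If $i$ is first in $S\cap U_t$, then $x_i\leq x_j+\varepsilon$ for all
$j\in S\cap U_t$, and hence
$\max_{j\in S\cap U_t}w_t(x_j)\leq w_t(x_i)+2\varepsilon$. So \eqref{eq:time}
gives
\begin{equation*}
\partial_t\Phi\leq\sum_{i\in U_t}s_i\bigl(w_t(x_i)+2\varepsilon\bigr).
\end{equation*}
Together with \eqref{eq:match}, this bounds the integrand in \eqref{eq:drift}
by $2\varepsilon\sum_is_i$. Now \eqref{eq:alg} completes the proof.
\end{proof}

The next two remarks are not needed for Theorem~\ref{thm:main}.

\begin{remark}[Running time]\label{rem:time}
Suppose that the types of positive rate are listed explicitly and that real
arithmetic has unit cost. One pass over the input finds the first free neighbor
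of each type, the rates $s_i$, and the next time at which a load reaches a
multiple of $\varepsilon$. By \eqref{eq:alg}, the expected final total load is
$\ALG\leq m$. Thus \Bal{} makes at most $1+m+m/\varepsilon$ passes in
expectation, in addition to one table lookup per arrival.
\end{remark}

\begin{remark}[Removing $\varepsilon$]\label{rem:exact}
Every instance has a policy with $\ALG\geq(1-e^{1-e})\OPT$, because the
supremum over policies is attained by the standard dynamic program. To see
this, let $W$ solve the finite system of differential equations
\begin{equation*}
W_1(U)=0,\quad-\partial_tW_t(U)=\sum_S\lambda_SG_S(t,U),\quad
G_S(t,U)\coloneqq\max_{i\in S\cap U}\bigl(1+W_t(U-i)-W_t(U)\bigr)^+,
\end{equation*}
whose right-hand side is Lipschitz in $W$. Under any policy,
$m-|U_t|+W_t(U_t)$ decreases at rate $\sum_S\lambda_SG_S$ between arrivals and
jumps by at most $G_S$ at an arrival of type $S$. So \eqref{eq:compensation}
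gives $\ALG\leq W_0(V)$. Equality holds for the policy that matches to a
maximizing $i$ when $G_S>0$ and discards the arrival otherwise.
\end{remark}

\section{Tightness through the Duality}\label{sec:tight}

It remains to show that the ratio cannot be improved. We analyze the Poisson
version of the instance of Chierichetti, Giacchini, Panconesi, and
Vattani~\cite{CGPV}.

\paragraph{The hard instance.}
There are $m$ offline vertices, and the total arrival rate is $m$. Each arrival
picks an integer $j\geq2$ with probability $1/(j(j-1))$ and samples $j$ uniform
vertices with replacement. Its type is the set of sampled vertices. Since
$\sum_{j\geq2}(1-u)^j/(j(j-1))=1-u+u\log u$ for $u\in[0,1]$, where
$0\log0=0$, we have
\begin{equation}\label{eq:L}
\Lambda(A)=m\,L\Bigl(\frac{|A|}{m}\Bigr),\qquad\text{with}\quad
L(u)\coloneqq u-u\log u=\int_0^\infty\min\{u,e^{-y}\}\,dy.
\end{equation}

\begin{lemma}\label{lem:offline}
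In this instance, $\OPT\geq m-2\sqrt m$.
\end{lemma}

\begin{proof}
Let $F(y)$ be the fraction of vertices with $Z_i>y$. For every $A\subseteq V$,
\begin{equation*}
Z(A)=\int_0^\infty\bigl|\{i\in A:Z_i>y\}\bigr|\,dy
\leq m\int_0^\infty\min\Bigl\{\frac{|A|}{m},F(y)\Bigr\}\,dy.
\end{equation*}
Subtracting \eqref{eq:L} gives
$\delta^{\Ex}(A)\leq m\int_0^\infty|F(y)-e^{-y}|\,dy$, a bound that does not
depend on $A$. The variable $F(y)$ has mean $e^{-y}$ and variance at most
$e^{-y}/m$. By \eqref{eq:hall} and Theorem~\ref{thm:duality},
\begin{equation*}
m-\OPT=\E\max_A\delta^{\Ex}(A)
\leq m\int_0^\infty\sqrt{e^{-y}/m}\;dy=2\sqrt m.\qedhere
\end{equation*}
\end{proof}

The online bound follows from the usual differential inequality; compare
\cite[Sections~2.4 and~6]{DFM}.

\begin{lemma}\label{lem:online}
In this instance, every online policy has $\ALG\leq(1-e^{1-e})\,m$.
\end{lemma}

\begin{proof}
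Let $u(t)\coloneqq\E|U_t|/m$. We have $u\geq e^{-m}$, the probability of no
arrivals. Every match requires an arrival adjacent to a free vertex. Hence
\eqref{eq:compensation}, \eqref{eq:L}, and the concavity of $L$ give, for
$0\leq a\leq b\leq1$,
\begin{equation*}
0\leq u(a)-u(b)\leq\frac1m\int_a^b\E\Lambda(U_t)\,dt\leq\int_a^bL(u(t))\,dt.
\end{equation*}
So $u$ is Lipschitz and $-u'\leq u(1-\log u)$ almost everywhere. The Lipschitz
function $h\coloneqq1-\log u$ then satisfies $h(0)=1$ and $h'\leq h$ almost
everywhere. Therefore $h(1)\leq e$, that is, $u(1)\geq e^{1-e}$. Finally,
$\ALG=m(1-u(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Letting $\varepsilon\to0$ in Proposition~\ref{prop:balance} shows that
$\sup_{\ALG}\ALG/\OPT\geq1-e^{1-e}$ on every instance with $\OPT>0$. For $m>4$,
Lemmas~\ref{lem:offline} and~\ref{lem:online} give
\begin{equation*}
\CR\leq\frac{1-e^{1-e}}{1-2/\sqrt m}.
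\end{equation*}
Letting $m\to\infty$ proves that $\CR=1-e^{1-e}=1-e/e^e$.
\end{proof}

\end{document}
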